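\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

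\title[Censored Bernstein Derivatives: A Short Proof]{Censored Bernstein Derivatives: A Short Proof of the Inversion and Generation Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger, Li and Schilling inverted the censored Bernstein derivative and proved that its negative generates the censored decreasing subordinator, a Feller process with finite life-time. We give a short proof of these results under the same hypotheses. The inverse is the uncensored fractional integral composed with a Neumann series that converges in the supremum norm. Hence it maps the bounded Borel functions onto a dense space of continuous functions, and the Feller property follows because it commutes with the transition operators.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $S=(S_t)_{t\geq 0}$ be a \textbf{subordinator} without drift or killing. Its jump measure $\mu$ and its \textbf{Bernstein function} $f$ are related by
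\begin{equation}\label{intro-e02}
	\Ee\, e^{-\lambda S_t}=e^{-tf(\lambda)},\qquad
	f(\lambda)=\int_{(0,\infty)}\bigl(1-e^{-\lambda s}\bigr)\,\mu(ds),\quad\lambda>0.
\end{equation}
The \textbf{censored decreasing subordinator} $S^c$ starts at $x>0$ and moves down by the jumps of $S$, ignoring every jump that would take it out of $(0,\infty)$. One expects its generator to be $-D$, where $D$ is the \textbf{censored Bernstein derivative}, given on smooth functions by
\begin{equation}\label{intro-e04}
	D\phi(x)=\int_{(0,x]}\bigl(\phi(x)-\phi(x-s)\bigr)\,\mu(ds).
\end{equation}

Du, Toniazzi and Xu \cite{DTX} proved this for $f(\lambda)=\lambda^\alpha$, and found a series for the inverse of $D$ together with its probabilistic meaning. Berger, Li and Schilling \cite{BLS}, building on Li \cite{Li-thesis,Li}, treated complete Bernstein functions. Their central results are the inversion theorem \cite[Thm.~3.4]{BLS} and the generation theorem \cite[Thm.~6.3]{BLS}. The first is proved by a Picard iteration for a kernel with two singularities, after which the regularity of the limit is established separately. The second uses a coupling of two censored paths. We reprove both, as Theorems~\ref{thm-inv} and~\ref{thm-gen}, without using any result from these papers.

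The idea is easiest to see for $f(\lambda)=\lambda^\alpha$. Let $I$ be the Riemann--Liouville integral of order $\alpha$ and substitute $\phi=I\psi$. Then $D\phi=\psi-B\psi$, where
\[
	B\psi(x)=\frac{x^{-\alpha}}{\Gamma(1-\alpha)}\,I\psi(x)
	\qquad\text{and}\qquad
	\sup|B\psi|\leq\frac{\sin\pi\alpha}{\pi\alpha}\,\sup|\psi|.
\]
So $G=I(\id-B)^{-1}$ inverts $D$, and $G$ has the same range as $I$. No regularity is left to prove. Moreover, this makes sense for bounded Borel functions $\psi$. The range of $G$ on these functions is automatically invariant under the transition operators of $S^c$, which makes the coupling unnecessary.

Several ingredients are known. For power kernels, L\"att, Pedas and Vainikko \cite{LPV} solve singular fractional equations in the range of $I$ by means of cordial Volterra operators. Series equivalent to $I(\id-B)^{-1}$ occur in \cite[Sec.~3.1]{DTX} and \cite[Lem.~3.10]{BLS} as rearrangements of the Picard series. Caballero, Chaumont and Rivero \cite[Secs.~2 and~5]{CCR} construct resurrected L\'evy processes from a single path and bound the mean life-time by a geometric series, as we do. The passage from a resolvent to the Feller property is classical, see Kostrykin, Potthoff and Schrader \cite{KPS}, and the weighted norm in Section~\ref{re} is Bielecki's \cite{Bie}. Our contribution is to start from the contraction $B$ on bounded Borel functions, so that existence, regularity, the resolvent and the Feller property all come from the one estimate \eqref{key}. We also prove uniqueness directly, without first inverting the uncensored derivative.

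Section~\ref{bd} fixes the setting, and Section~\ref{cvp} proves the inversion theorem. Section~\ref{re} solves the resolvent equation; it is not needed for the generation theorem. The process is constructed in Section~\ref{sp}, and its generator and life-time are determined in Section~\ref{pr}. The appendix recalls why the Sonine kernel exists.

\section{Bernstein derivatives and integrals}\label{bd}

We write $\bar\mu(x)=\mu(x,\infty)$ and $u*v(x)=\int_0^x u(x-r)v(r)\,dr$. The following hypotheses, which are those of \cite[Thms.~3.4 and~6.3]{BLS}, are in force throughout.

\begin{assumption}\leavevmode
\begin{itemize}
\item[\textbf{A1.}] $f(0+)=0$ and $f(\infty)=\infty$; the ratio $f(\lambda)/\lambda$ tends to $\infty$ as $\lambda\to0$ and to $0$ as $\lambda\to\infty$.
\item[\textbf{A2.}] $f$ is a \textbf{complete Bernstein function}: $\mu$ has a completely monotone density.
\item[\textbf{A3.}] $\limsup_{x\to0}\bar\mu(x)K(x)<1$. Here $K(x)=\int_0^x k(r)\,dr$, and $k\geq0$ is the \textbf{Sonine kernel} of $\bar\mu$, that is,
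\begin{equation}\label{sonine}
	\bar\mu*k(x)=1,\quad x>0,\qquad\text{and}\qquad
	\int_0^\infty e^{-\lambda r}k(r)\,dr=\frac1{f(\lambda)},\quad\lambda>0.
\end{equation}
\end{itemize}
\end{assumption}

A non-zero completely monotone function is strictly positive, so $\bar\mu$ is continuous and strictly decreasing. It is integrable near $0$, since $\int(1\wedge s)\,\mu(ds)<\infty$. By \eqref{sonine} we have $0<K(x)<\infty$ for $x>0$.

Fix $T>0$. Let $\Bcal_b\supset C_b\supset C_\infty$ be the spaces of functions on $(0,T]$ which are, respectively, bounded and Borel, bounded and continuous, and continuous with $u(0+)=0$. They are Banach spaces under the supremum norm $\|\cdot\|$. We identify $C[0,T]$ with a space between $C_\infty$ and $C_b$.

\begin{definition}\label{def-ops}
The \textbf{Bernstein--Riemann--Liouville integral} of a bounded or non-negative Borel function $\psi$ is $I\psi=k*\psi$. The \textbf{censored Bernstein derivative} is the operator
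\[
	D\phi=(\bar\mu*\phi)'-\bar\mu\phi
	\quad\text{on}\quad
	C_{\bar\mu}[0,T]=\bigl\{\phi\in C[0,T] : \bar\mu*\phi\in C^1(0,T]\bigr\}.
\]
\end{definition}

These are the operators ${}^{\mathrm R}_{\,0}\mathrm I^f$ and ${}^{\mathrm{Ce}}_{\ \,0}\mathrm D^f$ of \cite{BLS}. Constants belong to $C_{\bar\mu}[0,T]$, and $D\I=0$. For $\phi\in C^1[0,T]$ we have $D\phi=\bar\mu*\phi'-\bar\mu\cdot(\phi-\phi(0))$, which equals \eqref{intro-e04} by Fubini's theorem. Fubini's theorem and \eqref{sonine} also give
\begin{equation}\label{abel}
	\bar\mu*I\psi(x)=I(\bar\mu*\psi)(x)=\int_0^x\psi(r)\,dr,\qquad\psi\in\Bcal_b.
\end{equation}

\begin{lemma}\label{lem-range}
$I(\Bcal_b)$ is a dense subspace of $C_\infty$.
\end{lemma}
\begin{proof}
Extend $k|_{(0,T]}$ and $\psi\in\Bcal_b$ by zero. The convolution of a function in $L^1(\real)$ with a bounded function is continuous on $\real$, and this one vanishes at $0$. Thus $I\psi\in C_\infty$. By \eqref{abel}, every polynomial $p$ with $p(0)=0$ equals $I(\bar\mu*p')$, and $\bar\mu*p'$ is bounded. These polynomials are dense in $C_\infty$.
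\end{proof}

\section{Inversion of the censored derivative}\label{cvp}

We combine $I$ with multiplication by $\bar\mu$ in both orders:
\[
	\Kcal\phi=I(\bar\mu\phi),\qquad B\psi=\bar\mu\cdot I\psi,
	\qquad\text{so that}\qquad \Kcal^nI=IB^n.
\]
The theorem is stated in terms of $\Kcal$, which satisfies $\Kcal\I=\I$. The proof uses $B$.

\begin{theorem}[{\cite[Thm.~3.4]{BLS}}]\label{thm-inv}
For all $\phi_0\in\real$ and $g\in C[0,T]$, the problem
\begin{equation}\label{ivp}
	D\phi=g\ \text{ on }(0,T],\qquad\phi(0)=\phi_0,
\end{equation}
has exactly one solution in $C_{\bar\mu}[0,T]$. It is $\phi=\phi_0+Gg$, where $Gg=\sum_{n=0}^\infty\Kcal^nIg$ and the series converges uniformly.
\end{theorem}

\begin{proof}
\emph{Step~1. Existence.} Since $\bar\mu$ is strictly decreasing, $\bar\mu(x)K(x)<\bar\mu*k(x)=1$ for every $x>0$. The function $\bar\mu K$ is continuous on $(0,T]$, so A3 gives $q:=\sup_{(0,T]}\bar\mu K<1$. For $\psi\in\Bcal_b$, the function $B\psi$ is continuous on $(0,T]$ by Lemma~\ref{lem-range}, and
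\begin{equation}\label{key}
	|B\psi(x)|\leq\bar\mu(x)K(x)\sup_{(0,x]}|\psi|\leq q\sup_{(0,x]}|\psi|.
\end{equation}
Thus $B$ acts on each of $\Bcal_b$, $C_b$ and $C_\infty$ with norm at most $q$, and $\id-B$ is invertible on each of them. Consequently
\begin{equation}\label{factor}
	G=\sum_{n=0}^\infty IB^n=I(\id-B)^{-1}:\Bcal_b\to C_\infty,
\end{equation}
with convergence in operator norm. If $g\in C_b$, then $\psi=(\id-B)^{-1}g\in C_b$. By \eqref{abel}, $Gg=I\psi$ lies in $C_{\bar\mu}[0,T]$, and $DGg=\psi-B\psi=g$. Hence $\phi_0+Gg$ solves \eqref{ivp}.

\medskip\noindent
\emph{Step~2. Uniqueness.} Let $\phi\in C_{\bar\mu}[0,T]$ satisfy $D\phi=0$ and $\phi(0)=0$, and put $\Phi(x)=\int_0^x\phi(r)\,dr$. We integrate $D\phi=0$, using $\bar\mu*\phi(0+)=0$, and apply Fubini's theorem:
\[
	0=\int_0^x\bar\mu(r)\bigl(\phi(x-r)-\phi(r)\bigr)\,dr
	=\int_{(0,x)}\bigl(\Phi(x)-\Phi(x-s)-\Phi(s)\bigr)\,\mu(ds).
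\]
Suppose that $\Phi\not\equiv0$. The function $\Phi(x)/x$ belongs to $C_\infty$, and after a change of sign its maximum $c$ is strictly positive. At the smallest maximum point $x$ we have
\[
	\Phi(x-s)+\Phi(s)<c(x-s)+cs=\Phi(x),\qquad0<s<x.
\]
As $\mu(0,x)>0$, the last integral is strictly positive, a contradiction. So $\phi=\Phi'=0$.
\end{proof}

\section{The resolvent}\label{re}

\begin{theorem}[{\cite[Thms.~4.1 and~4.3]{BLS}}]\label{thm-res}
For all $\lambda,\phi_0\in\real$ and $g\in C[0,T]$, the problem $D\phi=\lambda\phi+g$, $\phi(0)=\phi_0$, has exactly one solution in $C_{\bar\mu}[0,T]$, namely
\[
	\phi=\phi_0\sum_{n=0}^\infty\lambda^nG^n\I+\sum_{n=0}^\infty\lambda^nG^{n+1}g.
\]
Moreover, $\sum_n|\lambda|^n\|G^n\|<\infty$ for the operator norm on $\Bcal_b$.
\end{theorem}
\begin{proof}
For $\beta>0$, give $\Bcal_b$ the equivalent norm $\|u\|_\beta=\sup_xe^{-\beta x}|u(x)|$. Then $\|B\|_\beta\leq q$ by \eqref{key}, and $\|I\|_\beta\leq1/f(\beta)$ by \eqref{sonine}. Therefore
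\[
	\|\lambda G\|_\beta\leq\frac{|\lambda|}{(1-q)f(\beta)}<1\qquad\text{for large }\beta.
\]
By Theorem~\ref{thm-inv}, the problem is equivalent to the equation $(\id-\lambda G)\phi=\phi_0+Gg$ in $C[0,T]$. All assertions now follow from the Neumann series.
\end{proof}

\section{The censored process}\label{sp}

Let $(\Fcal_t)_{t\geq0}$ be the usual augmented filtration of $S$. We use two textbook facts, see \cite[Chs.~O and~I]{Ber}. The first is the \textbf{strong Markov property}: for a finite stopping time $\eta$, the process $\theta_\eta S=(S_{\eta+t}-S_\eta)_{t\geq0}$ is a copy of $S$ independent of $\Fcal_\eta$. The second is the \textbf{compensation formula}: for Borel $h\geq0$,
\[
	\Ee\sum_{t:\,\Delta S_t>0}h(S_{t-},\Delta S_t)
	=\Ee\int_0^\infty\!\int_{(0,\infty)}h(S_t,s)\,\mu(ds)\,dt.
\]

Given $x\in(0,T]$, put $\tau_0=0$, $Y_0=x$ and, recursively,
\begin{equation}\label{recursion}
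\begin{aligned}
	\tau_{n+1}&=\inf\{t>\tau_n : S_t-S_{\tau_n}>Y_n\},\\
	S^c_t&=Y_n-(S_t-S_{\tau_n})\quad\text{for }\tau_n\leq t<\tau_{n+1},\\
	Y_{n+1}&=S^c_{\tau_{n+1}-}.
\end{aligned}
\end{equation}
From the \textbf{life-time} $\tau_\infty=\sup_n\tau_n$ onwards, $S^c$ stays at a cemetery point $\partial$, where all functions are set to $0$. We write $\Pp^x$ and $\Ee^x$ to indicate the starting point.

\begin{lemma}\label{lem-step}
Almost surely $0<\tau_1<\infty$ and $Y_1>0$. For Borel $g\geq0$,
\[
	\Ee^x\int_0^{\tau_1}g(S^c_t)\,dt=Ig(x)\qquad\text{and}\qquad\Ee^xg(Y_1)=\Kcal g(x).
\]
\end{lemma}
\begin{proof}
This is the usual first passage computation, cf.\ \cite[Ch.~III]{Ber}. The measure $\int_0^\infty\Pp(S_t\in dr)\,dt$ has Laplace transform $1/f$, so it equals $k(r)\,dr$. Hence
\begin{equation}\label{occupation}
	\Ee\int_0^\infty g(x-S_t)\I_{\{S_t<x\}}\,dt=Ig(x).
\end{equation}
Let $\Gamma$ be the event that $S_{t-}<x<S_t$ for some $t$; this $t$ can only be $\tau_1$. The compensation formula and \eqref{occupation}, applied to $\bar\mu g$, give
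\[
	\Ee^x\bigl[g(Y_1);\Gamma\bigr]
	=\Ee\sum_t g(x-S_{t-})\I_{\{0<x-S_{t-}<\Delta S_t\}}
	=I(\bar\mu g)(x).
\]
For $g=\I$ we get $\Pp(\Gamma)=k*\bar\mu(x)=1$. On $\Gamma$ we have $0<\tau_1<\infty$, $Y_1>0$ and $\{t:S_t<x\}=[0,\tau_1)$. Both formulae follow.
\end{proof}

By induction, the lemma and the strong Markov property at $\tau_n$ show that almost surely $\tau_n<\infty$ and $Y_n>0$ for all $n$. On the exceptional set we put $S^c\equiv\partial$. Given $\Fcal_{\tau_n}$, the next piece of $S^c$ is a copy of $Y_n-S$, run until it leaves $(0,\infty)$. So $S^c$ has the same law as the process of \cite[Sec.~5]{BLS}, which is pieced together from independent copies of $S$ following Ikeda, Nagasawa and Watanabe \cite{INW}.

\begin{theorem}[{\cite[Thm.~5.2]{BLS}}]\label{thm-markov}
$S^c$ has the strong Markov property.
\end{theorem}
\begin{proof}
The process $S^c$ is adapted and right-continuous, and \eqref{recursion} defines it as a jointly measurable function $S^c_t=\Psi(t,x,S)$. Set $\Psi(t,\partial,\cdot)=\partial$, and let $\eta$ be a finite stopping time. On $\{\tau_n\leq\eta<\tau_{n+1}\}$ we have
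\[
	S^c_\eta-(\theta_\eta S)_t=Y_n-(S_{\eta+t}-S_{\tau_n}),\qquad t\geq0.
\]
So the recursion with input $(S^c_\eta,\theta_\eta S)$ ends its first step at time $\tau_{n+1}-\eta$ in the position $Y_{n+1}$, and from then on repeats the steps of the original recursion. Thus $S^c_{\eta+t}=\Psi(t,S^c_\eta,\theta_\eta S)$, which also holds on $\{\eta\geq\tau_\infty\}$. Since $\theta_\eta S$ is a copy of $S$ independent of $\Fcal_\eta$, we obtain $\Ee^x[g(S^c_{\eta+t})\mid\Fcal_\eta]=\Ee^{S^c_\eta}g(S^c_t)$ for $g\in\Bcal_b$.
\end{proof}

In particular, $P_tg(x)=\Ee^xg(S^c_t)$ defines a semigroup of positive contractions on $\Bcal_b$.

\section{Potential and generator}\label{pr}

\begin{theorem}[{\cite[Lem.~5.4\,c) and Thm.~6.2]{BLS}}]\label{thm-pot}
For $g\in\Bcal_b$ and $x\in(0,T]$,
\begin{equation}\label{potential}
	Gg(x)=\sum_{n=0}^\infty\Ee^x\bigl[Ig(Y_n)\bigr]
	=\Ee^x\int_0^{\tau_\infty}g(S^c_t)\,dt=\int_0^\infty P_tg(x)\,dt.
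\end{equation}
Moreover, $\Ee^x\tau_\infty\leq K(x)/(1-q)<\infty$, and $S^c_{\tau_\infty-}=0$ almost surely.
\end{theorem}
\begin{proof}
We may assume that $g\geq0$. Conditioning on $\Fcal_{\tau_n},\dots,\Fcal_{\tau_1}$ in turn and using Lemma~\ref{lem-step}, we find
\[
	\Ee^x\int_{\tau_n}^{\tau_{n+1}}g(S^c_t)\,dt=\Ee^x\bigl[Ig(Y_n)\bigr]=\Kcal^nIg(x)=IB^ng(x).
\]
Summing over $n$ proves \eqref{potential}. For $g=\I$ we get $\Ee^x[\tau_{n+1}-\tau_n]=\Ee^xK(Y_n)\leq q^nK(x)$, which gives the bound on $\Ee^x\tau_\infty$. As $K$ is increasing and strictly positive on $(0,T]$, it also shows that the decreasing sequence $Y_n$ tends to $0$ almost surely.
\end{proof}

\begin{theorem}[{\cite[Thm.~6.3]{BLS}}]\label{thm-gen}
$S^c$ is a Feller process: for every $T>0$, the semigroup $(P_t)_{t\geq0}$ leaves $C_\infty$ invariant and is strongly continuous there. Its generator is $-D$ with domain $G(C_\infty)\subset C_{\bar\mu}[0,T]$.
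\end{theorem}
\begin{proof}
\emph{Step~1. The Feller property.} By \eqref{potential}, the semigroup property and Fubini's theorem,
\begin{equation}\label{commute}
	P_tGg=GP_tg=Gg-\int_0^tP_rg\,dr,\qquad g\in\Bcal_b.
\end{equation}
Thus $P_t$ maps $G(\Bcal_b)$ into itself, and $\|P_tGg-Gg\|\leq t\|g\|$. By \eqref{factor} and Lemma~\ref{lem-range}, $G(\Bcal_b)=I(\Bcal_b)$ is a dense subspace of $C_\infty$. Since the $P_t$ are contractions, invariance and strong continuity extend to its closure $C_\infty$.

\medskip\noindent
\emph{Step~2. The generator.} Denote the generator by $(\Acal,\Dcal(\Acal))$. For $g\in C_\infty$, \eqref{commute} and Step~1 show that $t^{-1}(P_tGg-Gg)\to-g$ uniformly as $t\to0$. Hence $Gg\in\Dcal(\Acal)$ and $\Acal Gg=-g=-DGg$, by Theorem~\ref{thm-inv}. Conversely, if $u\in\Dcal(\Acal)$, then
\[
	G\Acal u=\lim_{t\to0}\frac{GP_tu-Gu}{t}=\lim_{t\to0}\frac{P_tGu-Gu}{t}=-u,
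\]
so $u\in G(C_\infty)$.
\end{proof}

\begin{remark}
a) Since $\id-B$ is invertible on $C_\infty$, \eqref{factor} and Theorem~\ref{thm-inv} describe the domain without any series:
\[
	\Dcal(\Acal)=I(C_\infty)=\bigl\{\phi\in C_{\bar\mu}[0,T] : \phi(0)=0,\ D\phi\in C_\infty\bigr\}.
\]

b) The process does not depend on $T$, and it is also Feller on $(0,\infty)$. Indeed, let $u\in C(0,\infty)$ vanish at $0$ and at $\infty$. As $S^c_t=x-S_t$ on $\{S_t\leq x/2\}$,
\[
	|P_tu(x)|\leq\sup_{y\geq x/2}|u(y)|+\Pp(S_t>x/2)\,\sup|u|.
\]
This tends to $0$ as $x\to\infty$, uniformly for bounded $t$, and Theorem~\ref{thm-gen} applies on each $(0,T]$.
\end{remark}

The distribution of the life-time follows as well. It is given in \cite[Thm.~6.5]{BLS} for $\lambda>0$ and continuous $g$.

\begin{corollary}\label{cor-life}
For $g\in\Bcal_b$, $x\in(0,T]$, $n\geq0$ and $\lambda\in\real$,
\begin{align*}
	\Ee^x\int_0^{\tau_\infty}\frac{t^n}{n!}\,g(S^c_t)\,dt&=G^{n+1}g(x),\\
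	\Ee^x\int_0^{\tau_\infty}e^{-\lambda t}g(S^c_t)\,dt&=\sum_{n=0}^\infty(-\lambda)^nG^{n+1}g(x),\\
	\Ee^xe^{-\lambda\tau_\infty}&=\sum_{n=0}^\infty(-\lambda)^nG^n\I(x).
\end{align*}
\end{corollary}
\begin{proof}
We may assume that $g\geq0$. Iterating \eqref{potential} gives the first formula:
\[
	G^{n+1}g=\int_{(0,\infty)^{n+1}}P_{t_0+\dots+t_n}g\,dt_0\cdots dt_n=\int_0^\infty\frac{t^n}{n!}\,P_tg\,dt.
\]
For the second, multiply by $(-\lambda)^n$ and sum; Fubini's theorem applies by the last assertion of Theorem~\ref{thm-res}. The third follows from the second with $g=\I$, because $e^{-\lambda\tau_\infty}=1-\lambda\int_0^{\tau_\infty}e^{-\lambda t}\,dt$.
\end{proof}

\appendix
\section{Existence of the Sonine kernel}\label{app}

The relations \eqref{sonine} are among the hypotheses of the theorems of \cite{BLS} proved above. We recall the known argument that A1 and A2 imply them.

The reciprocal of a non-zero complete Bernstein function is a Stieltjes function \cite[Thm.~7.3]{SSV}. That is, $1/f(\lambda)=c+\int_{[0,\infty)}(\lambda+t)^{-1}\rho(dt)$ for a constant $c\geq0$ and a measure $\rho$. Here $c=0$, because $f(\infty)=\infty$. So $k(x)=\int_{[0,\infty)}e^{-xt}\rho(dt)$ is continuous and decreasing on $(0,\infty)$, with Laplace transform $1/f$. By \eqref{intro-e02}, $\bar\mu$ has Laplace transform $f(\lambda)/\lambda$, whence
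\[
	\bar\mu*k(x)=x\int_0^1\bar\mu(xv)\,k\bigl(x(1-v)\bigr)\,dv=1\qquad\text{for almost all }x>0.
\]
The integrand is continuous and decreasing in $x$. By dominated convergence the integral is continuous in $x>0$, so the equality holds for all $x>0$.

\begin{thebibliography}{11}

\bibitem{BLS}
Berger, D.; Li, C.; Schilling, R.L.: Bernstein fractional derivatives: censoring and stochastic processes.
Preprint (2025), arXiv:2511.01760.

\bibitem{Ber}
Bertoin, J.: \emph{L\'evy Processes}.
Cambridge University Press, Cambridge 1996.

\bibitem{Bie}
Bielecki, A.: Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires.
\emph{Bulletin de l'Acad\'emie Polonaise des Sciences, Cl.~III} \textbf{4} (1956) 261--264.

\bibitem{CCR}
Caballero, M.E.; Chaumont, L.; Rivero, V.: L\'evy processes resurrected in the positive half-line.
Preprint (2024), arXiv:2404.19399.

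\bibitem{DTX}
Du, Q.; Toniazzi, L.; Xu, Z.: Censored stable subordinators and fractional derivatives.
\emph{Fractional Calculus and Applied Analysis} \textbf{24} (2021) 1035--1068. Section numbers refer to arXiv:1906.07296.

\bibitem{INW}
Ikeda, N.; Nagasawa, M.; Watanabe, S.: A construction of Markov processes by piecing out.
\emph{Proceedings of the Japan Academy} \textbf{42} (1966) 370--375.

\bibitem{KPS}
Kostrykin, V.; Potthoff, J.; Schrader, R.: A note on Feller semigroups and resolvents.
Preprint (2011), arXiv:1102.3979.

\bibitem{LPV}
L\"att, K.; Pedas, A.; Vainikko, G.: A smooth solution of a singular fractional differential equation.
\emph{Zeitschrift f\"ur Analysis und ihre Anwendungen} \textbf{34} (2015) 127--146.

\bibitem{Li-thesis}
Li, C.: \emph{Fractional Time Derivatives and Stochastic Processes}.
PhD thesis, Technische Universit\"at Dresden, 2023.

\bibitem{Li}
Li, C.: Censored fractional Bernstein derivatives and stochastic processes.
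Preprint (2024), arXiv:2406.12562.

\bibitem{SSV}
Schilling, R.L.; Song, R.; Vondra\v{c}ek, Z.: \emph{Bernstein Functions: Theory and Applications}.
De Gruyter, Berlin 2012 (2nd ed).

\end{thebibliography}
\end{document}
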